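\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claim}{\par\smallskip\noindent\underline{Claim:}\ }{\par}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\square$\par\smallskip}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\HS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\htau}{\hat\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}

\title{Random Forests on Dependent Data: Asymptotic Normality and Half-Sampling Inference using Random Thinning}
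\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of confidence intervals for random forests assumes independent observations or independent clusters. For time series, spatial fields and networks, it has stopped at consistency. We prove that honest regression, causal and distributional forests are asymptotically normal on such data. Half-sampling remains asymptotically exact, with no blocking and no long-run variance correction. Suppose that each observation depends essentially on at most $\Delta$ others, that neighboring covariates are not tied together, and that each tree uses $s$ of the $n$ observations. Then it suffices that $\Delta^2s/n\to0$ with a logarithmic factor to spare, and we show that this threshold is sharp up to that factor. The proof writes the forest as an average of forests grown on randomly thinned samples, which fall apart into small, nearly independent clusters. The same device gives a H\'ajek projection bound and a central limit theorem for U-statistics of unbounded order under dependence.
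\end{abstract}

\section{Introduction}

Random forests \citep{breiman} are now used for inference as well as for prediction. A forest of honest trees has a Gaussian limit \citep{wa}, and its standard error can be estimated by half-sampling \citep{atw}. These results are proved for independent data. Yet forests are routinely fitted to economic time series, spatial measurements and experiments on networks. In these settings it has remained open whether the forest has a Gaussian limit at all, and whether the reported standard errors are right.

Two parts of the usual argument fail. First, the Hoeffding decomposition is no longer orthogonal. Its classical substitutes for mixing data concern kernels of fixed order, whereas a tree is a discontinuous function of $s\to\infty$ observations. Second, honesty no longer separates the splits from the responses. In an autoregression, the response at time $t$ is a covariate at time $t+1$, so the splits can see the values they are meant to ignore. Subsampling does not remove either difficulty. A subsample of a time series contains about $s^2/n$ consecutive pairs, and the usual control of the bias requires $s\gg\sqrt n$.

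In this paper, we answer both questions for the unmodified algorithm. For observations $(Y,W,X)$ and a feature map $\Phi$ with values in a Hilbert space, we estimate
\begin{equation}\label{eq:target}
\tau(x)=\E[\Phi(Y)\mid X=x,W=1]-\E[\Phi(Y)\mid X=x,W=0],
\end{equation}
or only the first term when there is no treatment. With $\Phi(y)=y$ this covers regression forests and causal forests. With $\Phi(y)=k(y,\cdot)$ for a kernel $k$, it covers Distributional Random Forests \citep{cevid} and the Causal-DRF of \citet{nps}.

Our starting point is the construction of \citet{nps}, which develops that of \citet{naf}. They treat the forest as a Hilbert space-valued U-statistic and represent it as an average of forests grown on random half-samples. They use this representation to estimate uncertainty. We use it also to remove dependence, by keeping a much smaller random fraction of the data. If each observation has at most $\Delta$ dependent neighbors and a fraction $1/(12\Delta)$ is kept, the retained observations form clusters of logarithmic size. These clusters are nearly independent, so each thinned forest has an orthogonal decomposition. Averaging the decompositions returns the original forest. The thinning occurs only in the proof.

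This gives a linear approximation for U-statistics of arbitrary order with arbitrary bounded kernels (Theorem~\ref{thm:general}). For honest forests it gives a Gaussian limit centered at $\tau(x)$ and asymptotically exact half-sampling inference (Theorems~\ref{thm:linear}--\ref{thm:cover}). Under geometric mixing, the dependence puts no further restriction on the subsampling exponent. In general we need $\Delta$ to be below $\sqrt{n/s}$ by a logarithmic factor, and above $\sqrt{n/s}$ the intervals can fail (Proposition~\ref{prop:sharp}).

\subsection{Related Work}

\citet{dn} prove concentration and consistency for forests in nonlinear autoregressions. \citet{sns} prove consistency of honest subsampled quantile forests in the same model, and \citet{zlz} obtain uniform consistency for randomly weighted forests. \citet{sbd} prove consistency for a generalized least squares forest with mixing errors. These results do not provide a limit distribution. The closest distributional result is due to \citet{yb}, who prove asymptotic normality for data in independent clusters and subsample whole clusters. A time series, a field or a connected network has no such partition. To our knowledge, the results below are the first central limit theorem and the first coverage guarantee for subsampled forests in these settings.

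U-statistics of growing order have been studied for independent data by \citet{mh}, \citet{wa} and \citet{pcm}, among others. Under dependence, the theory begun by \citet{yoshihara} treats a fixed order. This includes the recent results of \citet{giraudo} and \citet{tsyawo}. Theorem~\ref{thm:general} allows dependence together with orders $n^b$ for every $b<1$.

Several ingredients are borrowed. We use the decomposition of \citet{es}, the potential nearest neighbors of \citet{lj}, and the leaf diameter argument of \citet{wa}. That a sparse random subset of a bounded-degree graph has small components is a standard percolation fact, exploited for instance by \citet{beck}. We prove normality by the method of \citet{tikhomirov}, and bootstrap validity by the two-copy argument described in \citet{bk}. The absence of a long-run variance is the ``whitening by windowing'' effect known from kernel smoothing \citep{robinson,hart}.

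\subsection{Notation and Dependence Background}

We observe $Z_i=(Y_i,W_i,X_i)$ for $i\in[n]=\{1,\dots,n\}$, with $X_i\in[0,1]^p$ and $W_i\in\W$. Here $\W=\{0,1\}$ for treatment effects and $\W=\{1\}$ for regression. The $Z_i$ have a common law that does not depend on $n$, while their joint law may. The map $\Phi$ is fixed and takes values in a separable Hilbert space $\H$. We put
\[
\mu_w(u)=\E[\Phi(Y)\mid X=u,W=w],\qquad \eps_i=\Phi(Y_i)-\mu_{W_i}(X_i).
\]
The test point $x$ is fixed, and $\tau=\sum_{w\in\W}(2w-1)\mu_w(x)$. Let $\Sigma_w(u)$ be the covariance operator of $\Phi(Y)$ given $X=u$, $W=w$. For a random element $T$ of $\H$, write $\Var(T)=\E\|T-\E T\|^2$. We abbreviate $\rho=s/n$ and $\ell=\log n$. The constants $c,C>0$ do not depend on $n$ and may change from line to line.

Dependence is described by a graph $G=G_n$ on $[n]$. We write $i\sim j$ for an edge, $N[i]=\{i\}\cup\{j:j\sim i\}$, and $\Delta=\max_i|N[i]|$. For $A\subset[n]$, let $P_A$ be the law of $Z_A=(Z_i)_{i\in A}$. Let $P_A^\otimes$ be the product of the laws $P_I$ over the connected components $I$ of the subgraph induced on $A$. Our basic assumption is the following.
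\begin{enumerate}[label=(\textbf{G\arabic*})]
\item\label{G1} For every $A\subset[n]$, the total variation distance between $P_A$ and $P_A^\otimes$ is at most $n^{-2}$.
\end{enumerate}
The statistician does not need to know $G$.

\section{Motivational Examples}\label{sec:examples}

We describe three settings covered by the theory. The details are checked in Appendix~\ref{app:examples}.

\paragraph{Autoregression.} Let $Y_t=g(Y_{t-1},\dots,Y_{t-p})+e_t$ be stationary, with $g$ bounded and Lipschitz. Let the $e_t$ be i.i.d.\ Laplace, or Student with more than two degrees of freedom, with distribution function $F$. Take $X_t=(F(Y_{t-1}),\dots,F(Y_{t-p}))$ and an interior point $x$. This is a model of the type studied by \citet{dn}. We can take $\Delta=O(\log n)$, and our results give confidence intervals for the one-step forecast.

\paragraph{Treatments over time or space.} Let $(Z_t)$ be stationary with $\beta$-mixing coefficients $\beta(L)$. Joining $i$ and $j$ when $|i-j|\le L$ gives \ref{G1} as soon as $\beta(L)\le n^{-3}$. Geometric mixing thus gives $\Delta=O(\log n)$, and $\beta(L)=O(L^{-a})$ gives $\Delta=O(n^{3/a})$. Exponentially mixing fields on $\mathbb Z^D$ give $\Delta=O(\log^Dn)$. Under unconfoundedness, \eqref{eq:target} is the conditional average or conditional kernel treatment effect.

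\paragraph{Networks and overlapping groups.} Suppose that an outcome depends on the independent inputs of a unit and of its network neighbors, or on independent effects of several groups to which the unit belongs. Join two units when they share an input. Then $P_A=P_A^\otimes$ for all $A$, even though $G$ may be connected and $\Delta$ may grow polynomially.

\section{Forests and Half-Sampling}

A tree is grown on a set $S\subset[n]$ of size $s$. This set is divided uniformly at random into a \emph{splitting half} and an \emph{estimation half} $S^{\rm est}$ of size $\lceil s/2\rceil$. Axis-parallel splits produce a leaf $\Lf\ni x$. The tree returns $\sum_{i\in S}v_{S,i}\Phi(Y_i)$, where
\[
v_{S,i}=(2W_i-1)\,\frac{\1\{i\in S^{\rm est},\,X_i\in\Lf\}}{|\{j\in S^{\rm est}:X_j\in\Lf,\ W_j=W_i\}|}
\]
and $0/0=0$. If some group $w\in\W$ is absent from $S^{\rm est}$, we call the tree \emph{void} and set all its weights to zero.

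For $H\subset[n]$, let $\htau^H$ be the average of the trees over all $s$-subsets of $H$, all divisions and all auxiliary randomness. We set $\htau^H=0$ if $|H|<s$. The forest is $\htau=\htau^{[n]}$. As in \citet{wa} and \citet{nps}, we thus work with infinitely many trees.

Half-sampling draws i.i.d.\ Bernoulli$(1/2)$ variables $\xi_i$, independent of the data, and sets $\HS=\{i:\xi_i=1\}$. Write $\E_\xi$ for the expectation over $\xi$ with the data fixed. For a level $\alpha_0\in(0,1)$, define
\[
\hat V=\E_\xi\|\htau^\HS-\htau\|^2,\qquad
\hat q=\text{the $(1-\alpha_0)$-quantile of $\|\htau^\HS-\htau\|$ given the data}.
\]
This is the procedure for independent data, and it makes no use of $G$.

Our analysis rests on one identity. If $H$ is a uniform subset of $[n]$ of any fixed size $M\ge s$, then a uniform $s$-subset of $H$ is a uniform $s$-subset of $[n]$. Hence
\begin{equation}\label{eq:thin}
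\htau=\E_H\,\htau^H .
\end{equation}
Taking $M$ of order $n/\Delta$ breaks up the dependence. The price is that the subsampling fraction grows from $\rho$ to order $\Delta\rho$.

\section{Theoretical Development}

We begin with a result that uses nothing about trees. For each $s$-subset $S$, let $T_S$ be a measurable $\H$-valued function of $Z_S$, and let $U=\binom ns^{-1}\sum_ST_S$.

\begin{theorem}\label{thm:general}
Assume \ref{G1}, $n\ge2$ and $\|T_S\|\le1$ for all $S$. There are functions $g_i$ with $\E g_i(Z_i)=0$, $\|g_i\|\le2\rho$ and $\sum_i\E\|g_i(Z_i)\|^2\le\rho$ such that, for an absolute constant $C$,
\begin{equation}\label{eq:general}
\E\Big\|U-\E U-\sum_{i=1}^ng_i(Z_i)\Big\|^2\le C(\Delta\rho\log n)^2 .
\end{equation}
If moreover $\H=\R$ and $\Delta\rho\log n=o(\Var(U)^{3/4})$, then $(U-\E U)/\Var(U)^{1/2}$ converges in distribution to $\Nor(0,1)$.
\end{theorem}

For independent data, the remainder of the H\'ajek projection has second moment at most $\rho^2$. So under geometric mixing, \eqref{eq:general} loses only logarithms. In that case the limit theorem applies to every bounded base learner with $s=\lceil n^b\rceil$, $b<1$, and $\Var(U)\ge\rho\,n^{-o(1)}$.

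For honest forests we can prove such a variance bound and also identify the center. We make the following assumptions on the data, for each $w\in\W$.
\begin{enumerate}[label=(\textbf{D\arabic*})]
\item\label{D1} $X$ has a density with values in $[f_{\min},f_{\max}]\subset(0,\infty)$, and $\P(W=w\mid X)\ge c$.
\item\label{D2} $\|\mu_w(u)-\mu_w(x)\|\le C\|u-x\|$ for all $u$.
\item\label{D3} $\E[\|\eps_1\|^{2+\nu}\mid X_1,W_1]\le C$ for some $\nu\in(0,1]$.
\item\label{D4} $\Sigma_w(x)\ne0$. The maps $u\mapsto\tr\,\Sigma_w(u)$ and $u\mapsto\langle\Sigma_w(u)h,h\rangle$, $h\in\H$, are continuous at $x$.
\end{enumerate}
The trees are of the kind introduced by \citet{wa}. The splitting criterion is otherwise arbitrary.
\begin{enumerate}[label=(\textbf{F\arabic*})]
\item\label{F1} (\emph{Honesty}) The splits are a measurable function of the splitting half, of $(X_i,W_i)_{i\in S^{\rm est}}$, and of independent auxiliary randomness.
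\item\label{F2} (\emph{Random split}) Given the data, the two halves and the earlier splits, each split on the path to $x$ uses any given coordinate with probability at least $\pi/p$, for a constant $\pi\in(0,1]$.
\item\label{F3} (\emph{Regularity}) Each split leaves at least a fraction $\alpha\in(0,0.2]$ of the parent's estimation points in each child. Unless the tree is void, $\Lf$ contains at least one estimation point of every group, and at most $\kappa$ of some group. Here $\alpha$ and $\kappa$ are constants.
\item\label{F4} (\emph{Subsampling}) $s=\lceil n^b\rceil$ with
\[
\frac1{1+2\gamma_*}<b<1,\qquad \gamma_*=\frac{0.6\,\alpha}{\log(1/\alpha)}\cdot\frac\pi p\cdot\frac{f_{\min}}{f_{\max}}.
\]
\end{enumerate}
Since $\log(1/(1-\alpha))\le1.2\alpha$, for uniform covariates \ref{F4} includes the whole range of exponents in \citet{wa}. We fix $\gamma\in((1-b)/(2b),\gamma_*)$ and put $r=s^{-\gamma}$. Then $r\ge1/n$, and $r/\sqrt\rho$ tends to zero at a polynomial rate. Finally, we need two more conditions on the dependence.
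\begin{enumerate}[label=(\textbf{G\arabic*}),start=2]
\item\label{G2} $\Delta^2\rho\,(\log n)^{3p+5}\to0$.
\item\label{G3} There is $t_0>0$ such that, for all $i\sim j$ and $1/n\le t\le t_0$,
\[
\E\big[\|\eps_i\|^2\1\{\|X_j-x\|\le t\}\mid X_i,W_i\big]\le Ct\quad\text{on }\{\|X_i-x\|\le t\}.
\]
\end{enumerate}
Condition \ref{G2} holds for every $b<1$ under geometric mixing, and for $a>6/(1-b)$ under polynomial mixing. Condition \ref{G3} says that two neighbors are rarely both close to $x$. It allows lagged responses as covariates, and it allows correlated errors.

\begin{theorem}\label{thm:linear}
Assume \ref{D1}--\ref{D3}, \ref{F1}--\ref{F4}, \ref{G1} and \ref{G2}. For large $n$ there are deterministic real functions $a_i(u,w)$, bounded in absolute value by $3\rho/2$ and zero for $\|u-x\|>r$, with the following properties. Write $a_i=a_i(X_i,W_i)$ and $\sigma_n^2=\sum_i\E a_i^2$. Then $c\rho/\ell^{p+1}\le\sigma_n^2\le3\rho$, and
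\begin{align}
\E\Big\|\htau-\tau-\sum_ia_i\eps_i\Big\|&=o(\sigma_n),\label{eq:lin1}\\
\E\Big[\Big(\E_\xi\Big\|\htau^\HS-\htau-\sum_i(2\xi_i-1)a_i\eps_i\Big\|^2\Big)^{1/2}\Big]&=o(\sigma_n).\label{eq:lin2}
\end{align}
\end{theorem}

Define $\omega_{n,w}=\sigma_n^{-2}\sum_i\E[a_i^2\1\{W_i=w\}]$ and $\bar\Sigma_n=\sum_w\omega_{n,w}\Sigma_w(x)$. This is a convex combination of the conditional covariances at $x$. For regression it equals $\Sigma_1(x)$. Let $d_{\rm BL}$ be the bounded Lipschitz distance between laws on $\H$.

\begin{theorem}\label{thm:clt}
Assume \ref{D1}--\ref{D4}, \ref{F1}--\ref{F4} and \ref{G1}--\ref{G3}. Then
\begin{enumerate}[label=(\roman*)]
\item $d_{\rm BL}\big(\mathrm{Law}((\htau-\tau)/\sigma_n),\,\Nor(0,\bar\Sigma_n)\big)\to0$;
\item $d_{\rm BL}\big(\mathrm{Law}((\htau^\HS-\htau)/\sigma_n\mid Z_{[n]}),\,\Nor(0,\bar\Sigma_n)\big)\to0$ in probability;
\item $\hat V/(\sigma_n^2\,\tr\,\bar\Sigma_n)\to1$ in probability.
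\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cover}
Under the assumptions of Theorem~\ref{thm:clt}, $\P(\|\htau-\tau\|\le\hat q)\to1-\alpha_0$. The test that rejects $\tau=0$ when $\|\htau\|>\hat q$ has asymptotic level $\alpha_0$ and is consistent. If $\H=\R$, then $(\htau-\tau)/\hat V^{1/2}$ converges in distribution to $\Nor(0,1)$. If $\Phi(y)=k(y,\cdot)$ with $k(y,y)\le1$, then the band $\htau(y)\pm\hat q$ covers $\tau(y)$ for all $y$ simultaneously, with asymptotic probability at least $1-\alpha_0$.
\end{theorem}

\begin{remark}
The functions $a_i$ need not be those of an independent sample with the same marginal law. A subsample contains many dependent pairs, and the splitting rule may react to them. The theorems say that half-sampling finds the right variance regardless. For $\Delta=1$, and in the range \ref{F4}, they give valid inference for Causal-DRF without the conditions (F1*) and (F6) of \citet{nps}, because we do not require $\bar\Sigma_n$ to converge.
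\end{remark}

The threshold in \ref{G2} has a simple source. An estimation point has a neighbor in the splitting half with probability of order $\Delta\rho$. That neighbor can reveal its response, which may cause a bias of order $\Delta\rho$. The standard error is at most of order $\sqrt\rho$. The next result shows that this bias does occur, so \ref{G2} is sharp up to its logarithmic factor.

\begin{proposition}\label{prop:sharp}
Let $p=1$, $\H=\R$ and $s=\lceil n^b\rceil$ with $0<b<1$. Let $\Delta=\Delta_n$ be integers with $\Delta^2\rho\to\infty$ and $\Delta\rho\to0$. There are data satisfying \ref{D1}--\ref{D4}, \ref{G1} and \ref{G3}, and a forest satisfying \ref{F1}--\ref{F3}, such that for every $\alpha_0\in(0,1)$ and $z>0$,
\[
\limsup_{n\to\infty}\P\big(|\htau-\tau|\le\max(\hat q,\,z\hat V^{1/2})\big)\le\tfrac12 .
\]
\end{proposition}

\section{Conclusion}

We showed that the usual confidence statements for honest forests remain valid on mixing time series, spatial fields and networks, and we located the amount of dependence at which they can break down. The main tool is the representation of a forest as an average over random subsamples, applied at a sampling rate low enough to disconnect the data.

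Several questions remain. The mixing exponent $6/(1-b)$ and the logarithmic factor in \ref{G2} are not optimized. Covariates that are shared by neighbors violate \ref{G3}. Theorem~\ref{thm:linear} still applies to them, but resampling would then have to take the graph into account. Our results also concern one test point, a fixed dimension and infinitely many trees.

\appendix

\section{Preliminaries}

We use three elementary facts. First, if $P$ and $P'$ are within $\eta$ in total variation, then
\begin{equation}\label{eq:transfer}
|\E_PF-\E_{P'}F|\le\min\Big\{2\eta\sup|F|,\ \sqrt\eta\,\big(\|F\|_{L^2(P)}+\|F\|_{L^2(P')}\big)\Big\}.
\end{equation}
Indeed, the positive and negative parts of $P-P'$ have mass at most $\eta$ and are dominated by $P$ and $P'$, so Cauchy--Schwarz applies to each.

Second, let $A,A'$ be disjoint with no edge between them. Then $P^\otimes_{A\cup A'}=P_A^\otimes\otimes P_{A'}^\otimes$, so \ref{G1} gives
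\begin{equation}\label{eq:pair}
d_{\rm TV}(P_{A\cup A'},P_A\otimes P_{A'})\le3n^{-2}.
\end{equation}
This remains true if independent marks, such as the $\xi_i$, are attached to the observations.

Third, integrable real random variables $V=V_n$ converge in distribution to $\Nor(0,\varsigma^2)$, where $\varsigma\ge0$, if
\begin{equation}\label{eq:tik}
\E[Ve^{\im\theta V}]-\im\theta\varsigma^2\,\E e^{\im\theta V}\to0\quad\text{locally uniformly in }\theta .
\end{equation}
This is because the derivative of $e^{\varsigma^2\theta^2/2}\,\E e^{\im\theta V}$ then tends to zero locally uniformly.

\subsection{Thinning and Independent Blocks}

Put $M=\lfloor n/(12\Delta)\rfloor$ and $K=\lceil5\log n\rceil$. Call $H\subset[n]$ \emph{good} if all components of the subgraph induced on $H$ have at most $K$ vertices.

\begin{lemma}\label{lem:thin}
A uniform $M$-subset $H$ of $[n]$ is good with probability at least $1-n^{-4}$.
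\end{lemma}

\begin{proof}
A set that is not good contains a connected set of $K$ vertices. Such a set has a spanning tree, so it is the image of a rooted plane tree with $K$ vertices under an edge-preserving map. There are at most $4^{K-1}$ such trees, and each has at most $n\Delta^{K-1}$ such maps. A given $K$-set lies in $H$ with probability at most $(M/n)^K$. The union bound gives $n(4\Delta M/n)^K\le n3^{-K}\le n^{-4}$.
\end{proof}

In the next lemma, $M$ and $K$ are arbitrary. Given a partition into blocks and a set $A$, we call $i\in A$ \emph{lone} if no other element of $A$ lies in the block of $i$.

\begin{lemma}\label{lem:block}
Let a set $H$ of size $M$ be partitioned into blocks $I$ of size at most $K$, and let the $Z_I$ be independent. Let $A$ be a uniform $m$-subset of $H$, and put $\delta=Km/M$. For each $A$, let $T_A$ be a square-integrable $\H$-valued function of $Z_A$. Below, $\E$ and $\Var$ act on the data with $A$ fixed, and $\E_A$ averages over $A$.
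\begin{enumerate}[label=(\alph*)]
\item $\Var(\E_AT_A)\le\delta\,\E_A\Var(T_A)$.
\item If $R_A=T_A-\E T_A-\sum_{i\text{ lone}}(\E[T_A\mid Z_i]-\E T_A)$, then $\E\|\E_AR_A\|^2\le\delta^2\,\E_A\Var(T_A)$.
\item The expected number of elements of $A$ that are not lone is at most $\delta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the decomposition of \citet{es} to the independent blocks, coordinatewise in $\H$. It writes $F-\E F=\sum_{\mathcal I}F^{\mathcal I}$, where $\mathcal I$ ranges over nonempty collections of blocks. The maps $F\mapsto F^{\mathcal I}$ are orthogonal projections onto mutually orthogonal subspaces. We have $F^{\{I\}}=\E[F\mid Z_I]-\E F$, and $F^{\mathcal I}=0$ if $F$ does not depend on some block in $\mathcal I$.

For any events $E_{\mathcal I}$ determined by $A$, orthogonality and Cauchy--Schwarz give
\begin{equation}\label{eq:cs}
\E\Big\|\sum_{\mathcal I}\E_A\big[\1_{E_{\mathcal I}}T_A^{\mathcal I}\big]\Big\|^2
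\le\sum_{\mathcal I}\P_A(E_{\mathcal I})\,\E_A\E\|T_A^{\mathcal I}\|^2
\le\max_{\mathcal I}\P_A(E_{\mathcal I})\ \E_A\Var(T_A).
\end{equation}
For (a), let $E_{\mathcal I}$ be the event that $A$ meets every block of $\mathcal I$. Its probability is at most $\delta$, and $T_A^{\mathcal I}=0$ outside it.

For (b), require in addition that $A$ has at least two points in the union of these blocks. If $A\cap I=\{i\}$, then $T_A^{\{I\}}=\E[T_A\mid Z_i]-\E T_A$. Hence $R_A=\sum_{\mathcal I}\1_{E_{\mathcal I}}T_A^{\mathcal I}$. Whether $\mathcal I$ has one block or several, $E_{\mathcal I}$ forces $A$ to contain one of at most $K^2$ fixed pairs. Each pair lies in $A$ with probability at most $(m/M)^2$. So $\P_A(E_{\mathcal I})\le\delta^2$, and \eqref{eq:cs} gives (b). The same bound for pairs gives (c), since $MK(m/M)^2=\delta m$.
\end{proof}

\subsection{The Size of a Leaf}

\begin{lemma}\label{lem:leaf}
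Assume \ref{D1} and \ref{F2}--\ref{F4}. For every $D\ge1$ there is $C_0$ such that the following holds for large $n$. Define
\[
Q=\Big\{u\in[0,1]^p:\prod_{k=1}^p|u_k-x_k|\le C_0\ell^2/s\Big\},\qquad B=\{u\in Q:\|u-x\|\le r\}.
\]
Then $\P(X\in Q)\le C\ell^{p+1}/s$. Moreover, uniformly over good $H$, $s$-subsets $S\subset H$ and their divisions, a tree grown on $S$ satisfies, under $P_H^\otimes$,
\[
\P(\text{void or }\Lf\not\subset Q)\le n^{-D},\qquad\P(\text{void or }\Lf\not\subset B)\le Cr .
\]
\end{lemma}

\begin{proof}
For $v<1$, the set $\{u\in[0,1]^p:\prod_ku_k\le v\}$ has volume $v\sum_{k<p}\log^k(1/v)/k!$. Applying this in each of the $2^p$ orthants around $x$ bounds $\P(X\in Q)$.

Let $m=\lceil s/2\rceil$. For a box $R$, let $N_w(R)$ count the estimation points of group $w$ in $R$, and let $N(R)=\sum_wN_w(R)$. Fix a small $\eta>0$.

\begin{claim}
With probability at least $1-n^{-D}$, for all boxes $R$ and all $w$,
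\begin{equation}\label{eq:counts}
|N_w(R)-m\P(X\in R,W=w)|\le\eta\,m\P(X\in R,W=w)+C\ell^2 .
\end{equation}
\end{claim}
\begin{claimproof}
For fixed $R$, the count is a sum of independent variables with values in $[0,K]$. By Bernstein's inequality, it deviates from its mean by more than $\eta\E N_w(R)+t$ with probability at most $2e^{-\eta t/(3K)}$. Take $t$ to be a large multiple of $\ell^2$, and use a union bound over the at most $(n+1)^{2p}$ boxes with corners in $n^{-1}\mathbb Z^p$. Every box lies between two such boxes whose volumes differ by at most $2p/n$. This changes the means by $O(1)$.
\end{claimproof}

Condition on data satisfying \eqref{eq:counts}. The tree is not void. By \ref{F3}, $N_w(\Lf)\le\kappa$ for some $w$, so \ref{D1} and \eqref{eq:counts} give $\mathrm{vol}(\Lf)\le C_0\ell^2/s$. For $u\in\Lf$, the box spanned by $x$ and $u$ lies in $\Lf$. Hence $\Lf\subset Q$.

It remains to bound the diameter. For large $n$, a box with $N(R)\ge\ell^3$ contains more than $\kappa$ estimation points of each group, and $N(R)/(m\P(X\in R))\in[1-2\eta,1+2\eta]$. Let $J=\lfloor\log(m/\ell^3)/\log(1/\alpha)\rfloor$. By \ref{F3}, the path to $x$ has at least $J$ splits, and in each of the first $J$ both children have $N\ge\ell^3$. Each of these splits therefore removes at least the fraction
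\[
\alpha'=\alpha\,\frac{f_{\min}}{f_{\max}}\,\frac{1-2\eta}{1+2\eta}
\]
of the side that it cuts. Since $\alpha'\le0.2$, we have $(1-\alpha')^2\le1-1.8\alpha'$. By \ref{F2}, the conditional expectation of any squared side length of $\Lf$ is at most
\[
(1-1.8\alpha'\pi/p)^J\le C(\ell^3/s)^{3\gamma_*(1-2\eta)/(1+2\eta)}\le Cr^3,
\]
provided $\eta$ is small enough. Markov's inequality bounds the conditional probability of $\mathrm{diam}(\Lf)>r$ by $Cr$. Finally, $n^{-D}\le r$.
\end{proof}

\section{Main Proofs}

Throughout, $H$ is a uniform $M$-subset of $[n]$, with $M$ and $K$ as in Lemma~\ref{lem:thin}. Its blocks are the components of the subgraph induced on $H$. We write $\E^\otimes$ for the expectation under $P_H^\otimes$, with $\xi$ independent of the data. Each $Z_i$ has its original marginal law under $P_H^\otimes$.

\subsection{Proof of Theorem~\ref{thm:general}}

If $M<s$, then $\Delta\rho>1/12$ and we take $g_i=0$. Otherwise $M\ge n/(24\Delta)$, so $Ks/M\le C\Delta\rho\ell$. Let $S$ be a uniform $s$-subset of $H$. For good $H$ and lone $i\in S$, put
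\[
t_{H,S,i}(z)=\E^\otimes[T_S\mid Z_i=z]-\E^\otimes T_S,
\]
and put $t_{H,S,i}=0$ in all other cases. Define $g_i=\E_{H,S}\,t_{H,S,i}$.

The $g_i(Z_i)$ are centered. Since $i\in S$ has probability $\rho$, we have $\|g_i\|\le2\rho$ and $\|g_i\|^2\le\rho\,\E_{H,S}\|t_{H,S,i}\|^2$. By orthogonality, $\sum_i\E\|t_{H,S,i}(Z_i)\|^2\le1$. Hence $\sum_i\E\|g_i(Z_i)\|^2\le\rho$.

Define $R_H=\E_{S\mid H}[T_S-\E^\otimes T_S-\sum_it_{H,S,i}(Z_i)]$ for good $H$, and $R_H=\E_{S\mid H}T_S$ otherwise. As in \eqref{eq:thin}, $\E_HR_H$ equals $U-\sum_ig_i(Z_i)$ minus a constant. For good $H$ we have $\|R_H\|\le4s$, so Lemma~\ref{lem:block}(b), \ref{G1} and \eqref{eq:transfer} give
\[
\E\|R_H\|^2\le(Ks/M)^2+32s^2n^{-2}\le C(\Delta\rho\ell)^2 .
\]
The other sets $H$ have probability at most $n^{-4}$ and satisfy $\|R_H\|\le1$. Jensen's inequality now gives \eqref{eq:general}, because the mean is the best constant in $L^2$.

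For the limit theorem, let $\varsigma_n^2=\Var(\sum_ig_i(Z_i))$. Since $\Var(U)\le1$, the hypothesis makes the remainder in \eqref{eq:general} negligible, and $\varsigma_n^2/\Var(U)\to1$. Put $V_i=g_i(Z_i)/\varsigma_n$ and $V=\sum_iV_i$. Then
\[
|V_i|\le\eta_n:=2\rho/\varsigma_n\to0,\qquad\Lambda_n:=\Delta^2\sum_i\E|V_i|^3\le2\Delta^2\rho^2/\varsigma_n^3\to0 .
\]
Let $V^i$ be the sum of the $V_k$ over $k\notin N[i]$, and $V^{ij}$ the sum over $k\notin N[i]\cup N[j]$. For $f(t)=e^{\im\theta t}$ with bounded $\theta$, Taylor's formula gives
\[
\E[Vf(V)]=\sum_i\E[V_if(V^i)]+\sum_i\sum_{j\in N[i]}\E[V_iV_jf'(V^{ij})]+O(\Lambda_n).
\]
Here we bounded each product $|V_iV_jV_k|$ by the mean of the three cubes. Each index occurs in $O(\Delta^2)$ triples with $j\in N[i]$ and $k\in N[i]\cup N[j]$.

By \eqref{eq:transfer} and \eqref{eq:pair}, the first sum is $O(\eta_n)$. In the second sum, factorizing the expectations as $\E[V_iV_j]\,\E f'(V^{ij})$ costs $O(\eta_n^2)$ in total. Replacing $\E f'(V^{ij})$ by $\E f'(V)$ then costs $O(\Lambda_n)$. Nonadjacent pairs contribute $O(\eta_n^2)$ to $\E V^2=1$, so $\sum_i\sum_{j\in N[i]}\E[V_iV_j]\to1$. This proves \eqref{eq:tik} with $\varsigma=1$. \qed

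\subsection{Proof of Theorem~\ref{thm:linear}}

We linearize the half-sample forest and recover $\htau$ from it by averaging over $\xi$. By \ref{G2}, $M\ge3s$ for large $n$. We apply Lemma~\ref{lem:leaf} with $D=2(2+\nu)/\nu$, and put
\[
\delta=3sK/M\le C\Delta\rho\ell,\qquad e_n=r+\ell^{p+1}\delta .
\]
Note that $\delta\ge\rho$ and $e_n\to0$.

For a set $A$ of size $3s$, let $\bar v_{A,i}$ be the average of $v_{S,i}$ over the $s$-subsets $S$ of $A\cap\HS$, their divisions and the auxiliary randomness. Here $v_{S,i}=0$ for $i\notin S$, and $\bar v_{A,i}=0$ if $|A\cap\HS|<s$. These weights are functions of $(Z_j,\xi_j)_{j\in A}$. By \ref{F1} and the definition of $v_{S,i}$,
\begin{equation}\label{eq:weights}
\bar v_{A,i}\text{ does not depend on }Y_i,\qquad0\le(2W_i-1)\bar v_{A,i}\le\xi_i,\qquad\sum_i|\bar v_{A,i}|\le2 .
\end{equation}
Let $T_A=\sum_i\bar v_{A,i}\Phi(Y_i)$, and let $\tilde U$ be its average over all $3s$-subsets of $[n]$. By symmetry,
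\begin{equation}\label{eq:Utilde}
\tilde U=\P_A(|A\cap\HS|\ge s)\ \htau^\HS,\qquad\E_\xi\htau^\HS=\P(|\HS|\ge s)\ \htau .
\end{equation}
Hoeffding's inequality gives $\P(\mathrm{Bin}(3s,1/2)<s)\le e^{-s/6}$, and every tree has $L^2$ norm at most $Cs$. So $\tilde U-\htau^\HS$ and $\E_\xi\htau^\HS-\htau$ both have $L^2$ norm at most $Cse^{-s/12}$.

For now, fix a good $H$ and let $A$ be a uniform $3s$-subset of $H$. If $i\in A$ is lone, then $(Z_i,\xi_i)$ is independent of $(Z_j,\xi_j)_{j\in A\setminus\{i\}}$ under the product law. So, given these variables together with $X_i,W_i,\xi_i$,
\begin{equation}\label{eq:honest}
\bar v_{A,i}\text{ is fixed, and }\eps_i\text{ has mean zero and second moment at most }C.
\end{equation}
In this sense honesty is restored for lone points. Let $J_A$ be the set of lone $i\in A$ with $X_i\in B$. We first show that the other points carry little weight.

\begin{claim}
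The sum $\Psi_A=\sum_{i\in A\setminus J_A}|\bar v_{A,i}|(1+\|\eps_i\|^2)$ satisfies $\E_A\E^\otimes\Psi_A\le Ce_n$.
\end{claim}
\begin{claimproof}
Given $\xi$, Lemma~\ref{lem:leaf} applies to every tree in $T_A$. We consider three kinds of index.

By \eqref{eq:honest}, lone indices with $X_i\notin B$ contribute at most $C\,\E^\otimes\sum_i|\bar v_{A,i}|\1\{X_i\notin B\}\le Cr$.

For an index that is not lone and has $X_i\in Q$, use $|\bar v_{A,i}|\le1$ and $\E[(1+\|\eps_i\|^2)\1\{X_i\in Q\}]\le C\ell^{p+1}/s$. By Lemma~\ref{lem:block}(c), these indices contribute at most $C\ell^{p+1}\delta$.

Finally, $\E^\otimes[|\bar v_{A,i}|\1\{X_i\notin Q\}]\le n^{-D}$. By H\"older's inequality and \ref{D3}, the remaining indices contribute at most $Csn^{-D\nu/(2+\nu)}=Csn^{-2}\le C\delta$.
\end{claimproof}

\begin{claim}
The sum $\Theta_A=\sum_{i\in J_A}\bar v_{A,i}\eps_i$ satisfies $\E^\otimes\|\E_A[T_A-\tau-\Theta_A]\|^2\le Ce_n^2$.
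\end{claim}
\begin{claimproof}
Write
\[
F_A:=T_A-\tau-\Theta_A=\Big(\sum_i\bar v_{A,i}\mu_{W_i}(X_i)-\tau\Big)+\sum_{i\in A\setminus J_A}\bar v_{A,i}\eps_i .
\]
Let $k\in\{1,2\}$. In a tree that is not void, the weights of group $w$ sum to $2w-1$. By \ref{D2}, the analogue of the first bracket for a single tree is at most $Cr$ in norm if the tree is not void and $\Lf\subset B$, and it is always bounded. So the $k$th moment of the first bracket is at most $Cr+Ce^{-s/6}\le Ce_n$. By \eqref{eq:weights} and Cauchy--Schwarz, the $k$th power of the norm of the last sum is at most $2\Psi_A$. Thus $\E_A\E^\otimes\|F_A\|^k\le Ce_n$. Lemma~\ref{lem:block}(a) now gives
\[
\E^\otimes\|\E_AF_A\|^2\le\|\E_A\E^\otimes F_A\|^2+\delta\,\E_A\E^\otimes\|F_A\|^2\le Ce_n^2+C\delta e_n\le Ce_n^2 .
\]
\end{claimproof}

For lone $i\in A$, define
\[
\psi_{H,A,i}(u,w)=\1\{u\in B\}\ \E^\otimes[\bar v_{A,i}\mid X_i=u,W_i=w,\xi_i=1].
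\]
Put $\psi_{H,A,i}=0$ if $i$ is not a lone element of $A$, or if $H$ is not good. For every $H$, let
\[
D_H=\E_{A\mid H}\Big[T_A-\tau-\sum_i\xi_i\,\psi_{H,A,i}(X_i,W_i)\,\eps_i\Big].
\]

\begin{claim}
For good $H$, $\E^\otimes\|D_H\|^2\le Ce_n^2$.
\end{claim}
\begin{claimproof}
By \eqref{eq:weights} and \eqref{eq:honest}, $\E^\otimes\Theta_A=0$ and
\[
\E^\otimes\|\Theta_A\|^2\le2\,\E^\otimes\sum_{i\in J_A}|\bar v_{A,i}|\|\eps_i\|^2\le C.
\]
Let $j$ be lone. By \eqref{eq:honest}, each term of $\Theta_A$ with $i\ne j$ has mean zero given $(Z_j,\xi_j)$. Hence
\[
\E^\otimes[\Theta_A\mid Z_j,\xi_j]=\xi_j\,\psi_{H,A,j}(X_j,W_j)\,\eps_j .
\]
By Lemma~\ref{lem:block}(b), replacing $\Theta_A$ by the sum of these projections changes $\E_A\Theta_A$ by at most $C\delta$ in $L^2$. The previous claim completes the proof.
\end{claimproof}

We now return to the true law. The variable $d_H=(\E_\xi\|D_H\|^2)^{1/2}$ is a function of $Z_H$. Since $\|D_H\|\le C+2\,\E_{A\mid H}\sum_{i\in A}\|\eps_i\|$, the $L^2$ norm of $d_H$ is at most $Cs$ under both $P_H$ and $P_H^\otimes$. For good $H$, \ref{G1} and \eqref{eq:transfer} give $\E d_H\le Ce_n+Cs/n\le Ce_n$. The other sets $H$ contribute at most $Csn^{-4}$ to $\E_H\E d_H$. Define
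\[
a_i=\tfrac12\,\E_{H,A}\,\psi_{H,A,i}.
\]
Then $\E_HD_H=\tilde U-\tau-\sum_i2\xi_ia_i\eps_i$. By Minkowski's inequality and the bounds following \eqref{eq:Utilde},
\begin{equation}\label{eq:master}
\E\Big[\Big(\E_\xi\Big\|\htau^\HS-\tau-\sum_i2\xi_ia_i\eps_i\Big\|^2\Big)^{1/2}\Big]\le Ce_n .
\end{equation}
Averaging the expression inside the norm over $\xi$ shows that the left side of \eqref{eq:lin1} is at most $Ce_n$. Subtracting that average gives the same bound for \eqref{eq:lin2}. Clearly $a_i$ vanishes outside $B$, and $|a_i|\le\frac12\P(i\in A)=3\rho/2$.

\begin{claim}
$c\rho/\ell^{p+1}\le\sigma_n^2\le3\rho$ and $e_n=o(\sigma_n)$.
\end{claim}
\begin{claimproof}
All the functions $\psi_{H,A,i}(u,w)$ have the sign of $2w-1$, so no cancellation occurs in $a_i$. Since $\P(\xi_i=1)=1/2$,
\[
\sum_i\E|a_i|=\E_{H,A}\Big[\1\{H\text{ good}\}\ \E^\otimes\sum_{i\in J_A}|\bar v_{A,i}|\Big].
\]
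This is at most $2$, which gives $\sigma_n^2\le3\rho$. A tree that is not void has total absolute weight at least one, and the weight outside $J_A$ is at most $\Psi_A$. So the sum is also at least $1-n^{-4}-e^{-s/6}-n^{-D}-Ce_n$, which exceeds $1/2$ for large $n$. Because $a_i$ vanishes outside $Q$, Cauchy--Schwarz gives
\[
\tfrac14\le\sigma_n^2\;n\,\P(X\in Q)\le C\sigma_n^2\,\ell^{p+1}/\rho .
\]
Consequently $e_n/\sigma_n\le C\ell^{(p+1)/2}r/\sqrt\rho+C(\Delta^2\rho\,\ell^{3p+5})^{1/2}$. This tends to zero by the choice of $r$ and \ref{G2}.
\end{claimproof}

This proves the theorem. \qed

\subsection{Proofs of Theorems~\ref{thm:clt} and~\ref{thm:cover}}

Every subsequence has a further subsequence along which the $\omega_{n,w}$ converge. It suffices to argue along such a subsequence. There $\bar\Sigma_n\to\Sigma$, where $\Sigma\ne0$ is a convex combination of the $\Sigma_w(x)$, and $\Nor(0,\bar\Sigma_n)\to\Nor(0,\Sigma)$ weakly.

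Put $\zeta_i=a_i\eps_i/\sigma_n$. These variables are centered. Since $a_i$ vanishes outside a shrinking ball around $x$, \ref{D4} gives
\begin{equation}\label{eq:cov}
\sum_i\E\langle\zeta_i,h\rangle^2\to\langle\Sigma h,h\rangle\quad(h\in\H),\qquad\sum_i\E\|\zeta_i\|^2\to\tr\,\Sigma .
\end{equation}
By \ref{D3}, \ref{G2} and the bounds on $a_i$ and $\sigma_n$,
\begin{equation}\label{eq:lyap}
\sum_i\E\|\zeta_i\|^{2+\nu}\le C(\rho/\sigma_n)^\nu\to0,\qquad\Delta\max_i\E\|\zeta_i\|\le C\Delta\rho/\sigma_n\to0 .
\end{equation}
The product $\|\zeta_i\|\|\zeta_j\|$ vanishes unless $X_i$ and $X_j$ are both within $r$ of $x$, and it is at most $(\|\zeta_i\|^2+\|\zeta_j\|^2)/2$. By symmetry and \ref{G3},
\begin{equation}\label{eq:white}
\sum_i\sum_{j\sim i}\E\|\zeta_i\|\|\zeta_j\|\le\sum_i\sum_{j\sim i}\E\big[\|\zeta_i\|^2\1\{\|X_j-x\|\le r\}\big]\le C\Delta r\to0,
\end{equation}
because $\Delta\sqrt\rho\to0$ and $r/\sqrt\rho\to0$.

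Let $\chi_i=2\xi_i-1$, and let $(\chi_i')$ be an independent copy. Put $\Xi_i=(\zeta_i,\chi_i\zeta_i,\chi_i'\zeta_i)\in\H^3$. We show that $\sum_i\Xi_i$ converges in distribution to three independent copies of $\Nor(0,\Sigma)$.

\begin{claim}
For $h=(h_0,h_1,h_2)\in\H^3$, $\sum_i\langle\Xi_i,h\rangle$ converges in distribution to $\Nor(0,\varsigma^2)$, where $\varsigma^2=\sum_{k=0}^2\langle\Sigma h_k,h_k\rangle$.
\end{claim}
\begin{claimproof}
Let $V_i=\langle\Xi_i,h\rangle$, $V=\sum_iV_i$ and $V^i=\sum_{j\notin N[i]}V_j$. By \eqref{eq:cov}, $\sum_i\E V_i^2\to\varsigma^2$. Locally uniformly in $\theta$,
\begin{align*}
\E[Ve^{\im\theta V}]&=\sum_i\E\big[V_ie^{\im\theta V_i}e^{\im\theta V^i}\big]+o(1)\\
&=\sum_i\E[V_ie^{\im\theta V_i}]\ \E e^{\im\theta V^i}+o(1)\\
&=\im\theta\sum_i\E[V_i^2]\ \E e^{\im\theta V}+o(1).
\end{align*}
The first step uses \eqref{eq:white}. The second uses \eqref{eq:transfer} and \eqref{eq:pair}, at a cost of $Cn^{-1}\sum_i(\E V_i^2)^{1/2}=O(n^{-1/2})$. The third uses $|e^{\im t}-1-\im t|\le2|t|^{1+\nu}$, the bound $\E|V-V^i|\le\Delta\max_j\E|V_j|$, and \eqref{eq:lyap}. Now apply \eqref{eq:tik}.
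\end{claimproof}

Let $\Pi_d$ project each factor of $\H^3$ onto the orthogonal complement of the first $d$ vectors of a fixed orthonormal basis of $\H$.

\begin{claim}
For every $\eta>0$, $\lim_{d\to\infty}\limsup_n\P(\|\Pi_d\sum_i\Xi_i\|>\eta)=0$.
\end{claim}
\begin{claimproof}
Now let $V_i=\Pi_d\Xi_i$, and define $V$ and $V^i$ as before. The map $F(v)=v/\max(1,\|v\|)$ is $1$-Lipschitz and bounded by $1$. Hence
\begin{align*}
\E\min(\|V\|^2,\|V\|)=\E\langle V,F(V)\rangle
&=\sum_i\E\langle V_i,F(V)-F(V^i)\rangle+\sum_i\E\langle V_i,F(V^i)\rangle\\
&\le\sum_i\E\|V_i\|^2+o(1).
\end{align*}
We used \eqref{eq:white} for the first sum, and \eqref{eq:transfer} and \eqref{eq:pair} for the second. By \eqref{eq:cov}, the right side converges to three times the trace of $\Sigma$ on the complement of the first $d$ basis vectors. This tends to zero as $d\to\infty$.
\end{claimproof}

The first claim gives convergence of the finite-dimensional projections, and the second shows that they approximate the sum uniformly. Convergence in $\H^3$ follows \citep[Theorem~3.2]{bill}. Together with \eqref{eq:lin1}, this proves Theorem~\ref{thm:clt}(i).

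For a bounded Lipschitz function $F:\H\to\R$, the joint convergence shows that $\E_\xi F(\sum_i\chi_i\zeta_i)$ has mean tending to $\int F\,d\Nor(0,\Sigma)$ and variance tending to zero. A countable family of such $F$ determines weak convergence. So the conditional law of $\sum_i\chi_i\zeta_i$ converges weakly to $\Nor(0,\Sigma)$ in probability. With \eqref{eq:lin2}, this proves (ii).

For (iii), pass to a subsequence along which the last convergence holds almost surely, and let $\Gamma=\|\sum_i\chi_i\zeta_i\|^2$. Expanding the square gives $\E_\xi\Gamma^2\le3(\E_\xi\Gamma)^2$. By the Paley--Zygmund inequality, $\Gamma\ge\frac12\E_\xi\Gamma$ with conditional probability at least $1/12$. The conditional laws are tight, so $\E_\xi\Gamma$ is bounded, and hence so is $\E_\xi\Gamma^2$. Uniform integrability gives $\E_\xi\Gamma\to\tr\,\Sigma$. By \eqref{eq:lin2}, $\hat V^{1/2}/\sigma_n-(\E_\xi\Gamma)^{1/2}\to0$ in probability. This proves (iii).

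For Theorem~\ref{thm:cover}, the squared norm of an $\Nor(0,\Sigma)$ variable is a nonzero summable combination of independent $\chi^2_1$ variables with nonnegative coefficients. Its distribution function is continuous and strictly increasing on $[0,\infty)$. By (ii), $\hat q/\sigma_n$ converges in probability to the $(1-\alpha_0)$-quantile of the norm. Then (i) gives the coverage and the level of the test. The test is consistent since $\sigma_n\to0$. The scalar statement follows from (i) and (iii). The band follows from $|\htau(y)-\tau(y)|\le k(y,y)^{1/2}\|\htau-\tau\|$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Take $\W=\{1\}$, $\Phi(y)=y$ and $x=1/2$. Divide $[n]$ into $\lfloor n/\Delta\rfloor$ clusters of size $\Delta$ and leftover singletons, and let $G$ join the members of each cluster. Independently for each cluster, draw a uniform variable $u\in[0,1)$, a fair sign, and integers $k_i\in\{0,\dots,n-1\}$ without replacement, one per member. Set $X_i=(k_i+u)/n$, and let $Y_i$ be the sign of the cluster.

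Then $X_i$ is uniform, $\tau=0$, and \ref{D1}--\ref{D4} and \ref{G1} hold. For $i\sim j$ and $t\ge1/n$,
\begin{equation}\label{eq:six}
\P(|X_j-x|\le t\mid X_i)\le\frac{2tn+1}{n-1}\le6t,
\end{equation}
which gives \ref{G3}. Almost surely the $X_i$ are distinct, and $n(X_i-X_j)$ is an integer exactly when $i$ and $j$ belong to the same cluster.

Each tree halves the estimation points as evenly as possible until every leaf holds one. Let $i_-$ and $i_+$ be the nearest estimation points to the left and right of $x$. If only one exists, the tree returns its response. Otherwise the cut between them can be placed on either side of $x$. Our tree assigns $x$ to $i_+$ if the splitting half contains a point $j$ with $n(X_j-X_{i_+})\in\mathbb Z$ and $Y_j=1$. In all other cases it assigns $x$ to $i_-$. This satisfies \ref{F1}--\ref{F3}. Let $\htau_-$ be the forest that uses $i_-$ whenever it exists.

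\begin{claim}
$\P(\htau-\htau_-\ge c\Delta\rho)\to1$.
\end{claim}
\begin{claimproof}
The difference of the two trees is $2$ if $Y_{i_+}=1$, $Y_{i_-}=-1$ and the cluster of $i_+$ meets the splitting half. Otherwise it is $0$.

Let $m=\lceil s/2\rceil$. Given the data and $S^{\rm est}$, the splitting half meets the cluster of $i_+$ with probability at most $\Delta\lfloor s/2\rfloor/(n-m)\le\Delta\rho$. After averaging over the splitting half, the difference is a function of $Z_{S^{\rm est}}$ with values in $[0,2\Delta\rho]$. Lemma~\ref{lem:block}(a), with the clusters as blocks, gives $\Var(\htau-\htau_-)\le4(\Delta\rho)^3$.

To bound the mean from below, fix the two halves and put $t=1/(12m)$, which is at least $1/n$ for large $n$. Take $i,j\in S^{\rm est}$ in different clusters. With probability $t^2$, we have $X_i\in(x,x+t]$ and $X_j\in[x-t,x)$. Given $X_i$ and $X_j$, \eqref{eq:six} and a union bound show that, with probability at least $1/2$, no other estimation point lies within $t$ of $x$. Thus $(i_+,i_-)=(i,j)$ with probability at least $t^2/2$. The two signs are then as required with probability $1/4$.

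At least half of the indices lie in full clusters, and $2\le\Delta\le n/2$ for large $n$. So the expected number of such ordered pairs for which the cluster of $i$ meets the splitting half is at least
\[
\tfrac14\,m(m-1)\big(1-e^{-(\Delta-1)\lfloor s/2\rfloor/n}\big)\ge cm^2\Delta\rho .
\]
Hence $\E(\htau-\htau_-)\ge c\Delta\rho$. Since $\Delta\rho\to0$, Chebyshev's inequality proves the claim, with a smaller $c$.
\end{claimproof}

The law of $\htau_-$ is symmetric about zero, so $\liminf_n\P(\htau\ge c\Delta\rho)\ge1/2$. Now fix the data and apply Lemma~\ref{lem:block}(a) to $\tilde U$ as a function of $\xi$, with singleton blocks. Its conditional variance is at most $3\rho$. The trees are bounded by one, so \eqref{eq:Utilde} gives $\hat V\le C\rho$. Markov's inequality gives $\hat q\le(\hat V/\alpha_0)^{1/2}$. Both half-widths are therefore $O(\sqrt\rho)=o(\Delta\rho)$, which proves the proposition. \qed

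\section{Details on the Examples}\label{app:examples}

\paragraph{Mixing sequences and fields.} With edges $|i-j|\le L$, the components of a set $A$ are runs separated by gaps longer than $L$. Detaching the runs one at a time gives $d_{\rm TV}(P_A,P_A^\otimes)\le n\beta(L)$. For a field on $n$ sites of $\mathbb Z^D$, suppose that any two sets of sites at distance more than $L$ are within $Cn^Ce^{-cL}$ of independence in total variation. The same argument gives \ref{G1} with $L=O(\log n)$.

If $\Phi$ is bounded and the pairs $(X_i,X_j)$, $i\sim j$, have uniformly bounded densities, then \ref{D1} implies \ref{G3}. This also covers networks and overlapping groups with independent covariates. In these examples, the common marginal law and \ref{D1}--\ref{D4} are assumptions on the model.

\paragraph{Autoregression.} Here $\W=\{1\}$ and $\Phi(y)=y$. The innovation density $f_e$ is continuous and positive, and $f_e(y+z)/f_e(y)$ is bounded above and below for $|z|\le\sup|g|$. So, given the past, $F(Y_t)$ has a density between $1/C$ and $C$. This gives \ref{D1}. It also gives Doeblin's condition for $p$ steps of the chain $(X_t)$, and hence geometric $\beta$-mixing. The regression function is bounded, and it is Lipschitz near an interior point, which gives \ref{D2}. Since $\eps_t=e_t$, \ref{D3} and \ref{D4} hold.

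For \ref{G3}, take $t_0$ smaller than the distance from $x$ to the boundary.
\begin{itemize}
\item If $j=i+1$, the event $\|X_j-x\|\le t$ bounds $|e_i|$ and has conditional probability at most $Ct$.
\item If $j>i+1$, condition on the past up to time $j-2$ and use the bounded density of $F(Y_{j-1})$.
\item If $j<i$, then $e_i$ is independent of $(X_i,X_j)$. The coordinate $F(Y_{j-p})$ of $X_j$ has a bounded joint density with $X_i$, and so a bounded conditional density given $X_i$.
\end{itemize}

\end{document}
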